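\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theoremmain}{Theorem \ref{theorem:main}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}

\title{Positivity in rank two cluster algebras by a direct induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the recurrence $x_{k-1}x_{k+1}=x_k^{e_k}+1$, where $e_k$ alternates between two positive integers $b$ and $c$. We give a short proof that each term is a Laurent polynomial with non-negative integer coefficients in any two consecutive terms, which is the positivity theorem for coefficient-free rank two cluster algebras. The proof is an induction on coefficientwise inequalities. It relies on no earlier result, not even the Laurent phenomenon.
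\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{The recurrence and the result}
Fix positive integers $b,c$, and put $e_k=b$ for odd $k$ and $e_k=c$ for even $k$. Starting from two indeterminates $x_1,x_2$, define $x_k\in\Q(x_1,x_2)$ for all $k\in\Z$ by
\begin{equation}\label{eq:x}
x_{k-1}x_{k+1}=x_k^{e_k}+1 .
\end{equation}
No division by zero occurs, since each $x_k$ takes a positive value at $x_1=x_2=1$. The $x_k$ are the \emph{cluster variables} of the cluster algebra $\mathcal A(b,c)$, and the pairs $(x_m,x_{m+1})$ are its \emph{clusters}. This note gives a new proof of the following theorem of Dupont \cite{Dupont}.

\begin{theoremmain}
For all positive integers $b,c$ and all $k,m\in\Z$, the cluster variable $x_k$ lies in $\N[x_m^{\pm1},x_{m+1}^{\pm1}]$.
\end{theoremmain}

The obstacle to an induction on $k$ is the division in \eqref{eq:x}. We replace that division by a few steps, each of which multiplies by a known cluster variable and adds a correction term. The correction is a difference, so we strengthen the induction hypothesis to say that this difference has non-negative coefficients. The same steps then reproduce the stronger hypothesis.

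\subsection*{Earlier work on the positivity conjecture}
Fomin and Zelevinsky proved that cluster variables are Laurent polynomials in every cluster, and conjectured that the coefficients are non-negative \cite{FZ1}. In rank two, the case $bc\le4$ is due to Sherman--Zelevinsky \cite{SZ} and Musiker--Propp \cite{MP}, and the case $b=c$ to Caldero--Reineke \cite{CR}. Dupont \cite{Dupont} treated all $b,c$ by folding, using cluster categories and the non-negativity of Euler characteristics of quiver Grassmannians. Combinatorial proofs, based on Dyck paths, were then given by Lee--Schiffler \cite{LS1} for $b=c$, and by Rupel \cite{Rupel} and Lee--Li--Zelevinsky \cite{LLZ} in general. In arbitrary rank, the conjecture was proved by Lee--Schiffler \cite{LS2} for skew-symmetric matrices and by Gross--Hacking--Keel--Kontsevich \cite{GHKK} for skew-symmetrizable ones. These proofs give more information than ours, such as an interpretation of the coefficients, but each has to construct and analyse a combinatorial or geometric model. We need none.

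Several of our ingredients have precedents. The normalization in section \ref{section:normalized} is modelled on the $F$-polynomials of \cite{FZ4}. Identity \eqref{eq:step} below is a rescaled single step of the telescoping sum used to prove the Laurent phenomenon in \cite{BFZ} and \cite{BR}. The closest earlier work is that of Rupel and Weist \cite{RW}, who filter the preprojective representations of a Kronecker quiver, with ``truncated preprojectives'' as quotients, in order to decompose quiver Grassmannians into cells. Their filtration suggested both our auxiliary elements and the form of our inequalities. Finally, the separate treatment of an exponent equal to $1$ parallels the recursive description of Dyck paths in \cite{Rupel}. What is new here, to our knowledge, is that the inequalities can be proved from \eqref{eq:x} alone, by an induction that closes on itself.

\subsection*{Organization of the paper}
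Section \ref{section:normalized} fixes the notation. Section \ref{section:interpolation} introduces the auxiliary elements and proves the identities they satisfy. Section \ref{section:positivity} contains the induction, the proof of the theorem and an example.

\section{Coefficientwise order and normalized variables}\label{section:normalized}

\subsection{The order}
For $f,g\in\Q(x_1,x_2)$, we write
$$f\ge g \quad\text{ if }\quad f-g\in\N[x_1^{\pm1},x_2^{\pm1}].$$
This relation is transitive, and it is preserved by addition and by multiplication by any $h\ge0$. In particular, a product of elements $\ge1$ is $\ge 1$, and $f\ge1$ implies $f^{n}\ge f^{n'}$ whenever $n\ge n'\ge0$.

\subsection{The normalized variables}
Define Laurent monomials $p_k$, for $k\in\Z$, by $p_1=x_1$, $p_2=x_2$ and $p_{k-1}p_{k+1}=p_k^{e_k}$. Put
$$F_k=x_k/p_k,\qquad y_k=p_k^{-e_k}.$$
Each $y_k$ is a Laurent monomial with coefficient $1$. From \eqref{eq:x} and $e_{k-1}=e_{k+1}$ we get
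\begin{equation}\label{eq:F}
F_1=F_2=1,\qquad F_{k-1}F_{k+1}=F_k^{e_k}+y_k,\qquad y_{k-1}y_{k+1}=y_k^{e_{k+1}}.
\end{equation}
Whenever an index $k$ is under discussion, we abbreviate
$$r=e_k,\qquad s=e_{k+1}.$$
Passing from $k$ to $k+1$ exchanges $r$ and $s$.

\section{Interpolation between cluster variables}\label{section:interpolation}

\subsection{The auxiliary elements}

\begin{defi}
For $k\in\Z$ and $0\le j\le s$, set
$$t_{k,j}=\frac{y_k^{\,j}}{y_{k-1}},\qquad
W_{k,j}=\frac{F_{k+1}^{\,j}+t_{k,j}F_{k-1}^{\,s-j}}{F_k},\qquad
R_{k,j}=W_{k,j}-t_{k,j}.$$
\end{defi}

As $j$ runs from $0$ to $s$, the elements $W_{k,j}$ lead from a monomial multiple of $F_{k-2}$ to $F_{k+2}$.

\begin{lem}\label{lem:identities}
For $k\in\Z$ and $0\le j<s$, we have
\begin{align}
R_{k,j+1}&=F_{k+1}R_{k,j}+t_{k,j}\bigl(F_{k+1}-y_k-F_k^{r-1}F_{k-1}^{s-1-j}\bigr),\label{eq:step}\\
R_{k,s}&=F_{k+2}-y_{k+1},\label{eq:last}\\
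R_{k,s-1}&=R_{k+1,1}.\label{eq:glue}
\end{align}
If $r=1$ and $s\ge2$, we also have
\begin{equation}\label{eq:glue2}
R_{k,s-2}=R_{k+2,2}.
\end{equation}
\end{lem}

\begin{proof}
Since $t_{k,j+1}=y_kt_{k,j}$, the relations \eqref{eq:F} give
$$F_{k+1}W_{k,j}-W_{k,j+1}
=t_{k,j}F_{k-1}^{s-1-j}\,\frac{F_{k-1}F_{k+1}-y_k}{F_k}
=t_{k,j}F_k^{r-1}F_{k-1}^{s-1-j},$$
which is \eqref{eq:step}. Next, $t_{k,s}=y_{k+1}$, so $W_{k,s}=F_{k+2}$, which is \eqref{eq:last}.

For \eqref{eq:glue}, note that $t_{k,s-1}$ and $t_{k+1,1}$ both equal $t=y_{k+1}/y_k$, and that
$$F_kF_{k+1}W_{k,s-1}=F_{k+1}^s+t(F_k^r+y_k)=F_kF_{k+2}+tF_k^r=F_kF_{k+1}W_{k+1,1}.$$

Now let $r=1$. Then $y_{k+1}=y_ky_{k+2}$, so $t_{k,s-2}$ and $t_{k+2,2}$ both equal $u=y_{k+2}/y_k$. Write $A,B,C$ for $F_{k-1},F_{k+1},F_{k+3}$, so that $F_k=AB-y_k$ and $F_{k+2}=BC-y_{k+2}$. The relation $F_kF_{k+2}=B^s+y_{k+1}$ becomes
$$ABC=B^{s-1}+y_{k+2}A+y_kC.$$
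Expanding and substituting for $ABC$, we find
$$(C+uA)F_k=B(B^{s-2}+uA^2),\qquad (C+uA)F_{k+2}=B(C^2+uB^{s-2}).$$
Thus $W_{k,s-2}=(C+uA)/B=W_{k+2,2}$, and \eqref{eq:glue2} follows.
\end{proof}

\subsection{Propagation of lower bounds}

\begin{lem}\label{lem:propagation}
Let $k\in\Z$, $1\le i<s$ and $G\ge0$. Suppose that
$$F_{k-1},F_k\ge1,\qquad F_{k+1}-y_k\ge F_k^{r-1}F_{k-1}^{s-1-i},\qquad R_{k,i}\ge G.$$
Then $F_{k+1}\ge1$, and $R_{k,j}\ge F_{k+1}^{\,j-i}\,G$ for $i\le j\le s$.
\end{lem}

\begin{proof}
The first two hypotheses give $F_{k+1}\ge1$. For $i\le j<s$ we have $F_{k-1}^{s-1-i}\ge F_{k-1}^{s-1-j}$, so the parenthesis in \eqref{eq:step} is $\ge0$. Hence $R_{k,j+1}\ge F_{k+1}R_{k,j}$, and the bound follows by induction on $j$.
\end{proof}

\section{Positivity of rank two cluster variables}\label{section:positivity}

We first treat the main case.

\begin{prop}\label{prop:generic}
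Assume that $b,c\ge2$. Then, for every $k\ge2$,
$$F_{k-1},F_k\ge1,\qquad F_{k+1}-y_k\ge F_k^{r-1}F_{k-1}^{s-2},\qquad R_{k,1}\ge F_k^{r-2}.$$
\end{prop}

\begin{proof}
The statement holds for $k=2$, because $F_1=F_2=1$ and $R_{2,1}=F_3=1+y_2$. Assume it for $k$. Lemma \ref{lem:propagation}, with $i=1$, gives $F_{k+1}\ge1$ and $R_{k,j}\ge F_{k+1}^{j-1}F_k^{r-2}$ for $1\le j\le s$. Taking $j=s$ and $j=s-1$, and using \eqref{eq:last} and \eqref{eq:glue}, we get
$$F_{k+2}-y_{k+1}\ge F_{k+1}^{s-1}F_k^{r-2},\qquad
R_{k+1,1}\ge F_{k+1}^{s-2}F_k^{r-2}\ge F_{k+1}^{s-2}.$$
This is the statement for $k+1$.
\end{proof}

When one of the exponents is $1$, the same argument advances two indices at a time.

\begin{prop}\label{prop:one}
Assume that $\{b,c\}=\{1,s\}$ with $s\ge4$. Then, for every $k\ge2$ such that $e_k=1$,
$$F_{k-1},F_k\ge1,\qquad F_{k+1}-y_k\ge F_{k-1}^{s-3},\qquad R_{k,2}\ge1.$$
\end{prop}

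\begin{proof}
We have $F_1=F_2=1$ and $F_3=1+y_2$. If $e_2=1$, the statement holds for $k=2$, since $R_{2,2}=F_3^2$. If $e_3=1$, it holds for $k=3$, since $F_4=F_3+y_3$ and
$$R_{3,2}=\frac{(F_3+y_3)^2+y_3^2/y_2}{F_3}-\frac{y_3^2}{y_2}=F_3+2y_3.$$
Assume it for $k$. Lemma \ref{lem:propagation}, with $i=2$, gives $F_{k+1}\ge1$ and $R_{k,j}\ge F_{k+1}^{j-2}$ for $2\le j\le s$. Taking $j=s,\ s-1,\ s-2$ and using Lemma \ref{lem:identities}, we get
\begin{align*}
F_{k+2}-y_{k+1}&=R_{k,s}\ge1,\\
F_{k+3}-y_{k+2}&=R_{k+1,1}=R_{k,s-1}\ge F_{k+1}^{s-3},\\
R_{k+2,2}&=R_{k,s-2}\ge1.
\end{align*}
The first equality of the middle line is \eqref{eq:last} at the index $k+1$, where $e_{k+2}=1$. This proves the statement for $k+2$.
\end{proof}

The theorem now follows.

\begin{theorem}\label{theorem:main}
For all positive integers $b,c$ and all $k,m\in\Z$, the cluster variable $x_k$ lies in $\N[x_m^{\pm1},x_{m+1}^{\pm1}]$.
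\end{theorem}

\begin{proof}
For fixed $m$, each of the sequences $(x_{m-1+k})_k$ and $(x_{m+2-k})_k$ satisfies \eqref{eq:x} for one of the pairs $(b,c)$, $(c,b)$, and its terms of index $1$ and $2$ are $x_m$ and $x_{m+1}$ in some order. So it suffices to show, for every pair $(b,c)$, that $x_k\ge0$ for all $k\ge1$.

If $bc\ge4$, Proposition \ref{prop:generic} or Proposition \ref{prop:one} gives $F_k\ge1$ for all $k\geq 1$. Hence $x_k=p_kF_k\ge0$.

If $bc\le3$, the sequence is periodic, as is well known \cite{FZ1}, and we check that $x_k\ge 0$ for all $k\in\Z$. The reflection $k\mapsto3-k$ allows us to assume that $b=1$. With $a=1+x_1$, we have
$$x_3=\frac{1+x_2^c}{x_1},\qquad x_4=\frac{a+x_2^c}{x_1x_2},$$
and the sequence $x_5,x_6,\ldots$ continues as follows:
\begin{align*}
c=1:&\quad \frac{a}{x_2},\ \ x_1,\ \ x_2,\ \ldots\\
c=2:&\quad \frac{a^2+x_2^2}{x_1x_2^2},\ \ \frac{a}{x_2},\ \ x_1,\ \ x_2,\ \ldots\\
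c=3:&\quad \frac{a^3+(2+3x_1)x_2^3+x_2^6}{x_1^2x_2^3},\ \ \frac{a^2+x_2^3}{x_1x_2^2},\ \ \frac{a^3+x_2^3}{x_1x_2^3},\ \ \frac{a}{x_2},\ \ x_1,\ \ x_2,\ \ldots
\end{align*}
The periods are $5$, $6$ and $8$, and every term is $\ge0$.
\end{proof}

\begin{exmp}
Take $(b,c)=(2,3)$. Then
$$y_2=x_2^{-3},\qquad y_3=x_1^2x_2^{-6},\qquad y_4=x_1^6x_2^{-15},\qquad p_5=x_1^{-5}x_2^{12},$$
and $F_3=1+y_2$, $F_4=F_3^2+y_3$. We compute $F_5$ without dividing by $F_3$. By \eqref{eq:glue}, $R_{3,1}=R_{2,1}=F_3$. For $k=3$, the parenthesis in \eqref{eq:step} equals $F_3^2-F_3=y_2F_3$, so
$$R_{3,2}=F_3(F_4+y_3),\qquad R_{3,3}=F_3(F_4^2+y_3F_4+y_3^2).$$
By \eqref{eq:last}, $F_5=R_{3,3}+y_4$, and multiplying by $p_5$ gives
$$x_5=\frac{(1+x_2^3)^5+3x_1^2(1+x_2^3)^3+3x_1^4(1+x_2^3)+x_1^6}{x_1^5x_2^3}.$$
\end{exmp}

\end{document}
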